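\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On Cubic Graphs without Homeomorphically Irreducible Spanning Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hist, or homeomorphically irreducible spanning tree, is a spanning tree in which no vertex has degree two. Hoffmann-Ostenhof, Noguchi and Ozeki proved that cubic graphs without a Hist can have arbitrarily large cyclic edge-connectivity. We give a short, self-contained proof by induction. It starts from the cube and repeats one explicit operation, which raises the cyclic edge-connectivity each time.
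\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges. A \textit{Hist} of a connected graph is a spanning tree in which no vertex has degree two. Let $G$ be a connected cubic graph with two disjoint cycles. We call $G$ \textit{cyclically $k$-edge-connected} if, for every set $S$ of fewer than $k$ edges, at most one component of $G-S$ contains a cycle. Albertson, Berman, Hutchinson and Thomassen \cite[p.~253]{ABHT} raised the following problem.

\begin{ques}\label{question}
Is it true that for every $k\geq 1$, some cyclically $k$-edge-connected cubic graph has no Hist?
\end{ques}

The main result of Hoffmann-Ostenhof, Noguchi and Ozeki \cite{HNO} is that the answer is yes. Their argument consists of an easy necessary condition for a Hist and a harder construction of graphs that violate it. We keep their condition and replace the construction. The next two statements are theirs; we include proofs by an edge count.

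\begin{thm}[\cite{HNO}]\label{count}
Let $T$ be a Hist of a cubic graph $G$ of order $n$, and let $H$ consist of the edges outside $T$ and their ends. Then $H$ is $2$-regular, $G-E(H)$ is connected, and $|V(H)|=n/2+1$.
\end{thm}

\begin{proof}
Each vertex has degree $1$ or $3$ in $T$, so it is incident with two edges outside $T$ or with none. Thus $H$ is $2$-regular, and
\[
|V(H)|=|E(H)|=3n/2-(n-1)=n/2+1.
\]
Finally, $G-E(H)=T$ is connected.
\end{proof}

\begin{cor}[\cite{HNO}]\label{parity}
A bipartite cubic graph whose order is divisible by $4$ has no Hist.
\end{cor}

\begin{proof}
Otherwise the graph $H$ of Theorem \ref{count} would be a disjoint union of even cycles with an odd number of vertices.
\end{proof}

Question \ref{question} is therefore settled by the next proposition, which contains all of the difficulty.

\begin{prop}[\cite{HNO}]\label{existence}
For each $k\geq 1$, some bipartite cubic graph of order divisible by $4$ is cyclically $k$-edge-connected.
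\end{prop}

Two proofs of Proposition \ref{existence} appear in \cite{HNO}, and both rest on substantial earlier results. One combines the existence of suitable vertex-transitive cubic graphs of large girth with the theorem of Nedela and \v{S}koviera \cite{NS} that the cyclic edge-connectivity of such a graph equals its girth. The other quotes, from work of Wormald and of Egawa, the existence of $k$-connected $4k$-regular graphs of girth at least $k$. It then expands each vertex to a cycle, uses an Eulerian orientation to make the result bipartite, and analyses the edge cuts with Menger's Theorem.

The proof in Section \ref{proofsec} needs none of these ingredients, and it makes no use of girth. We show that a suitable covering graph of any cyclically $k$-edge-connected cubic graph is cyclically $(k+1)$-edge-connected (Theorem \ref{step}). The induction can then start at $k=1$, where there are no cuts to check.

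The covering graph is a special case of the voltage construction of Gross, and Lemma \ref{cycle} is an instance of the standard rule for lifting a cycle, see \cite[Chapter 2]{GT}. Powers of two are a familiar way to give every cycle a nonzero signed weight, see for example \cite{FGT}. The closest uses of covering graphs known to us are those of Exoo and Jajcay \cite{EJ}, who increase the girth, and of Tian \cite[Lemma 5.1]{Tian}, who uses cyclic covers of prime order to keep several subgraphs connected at once. Our contribution is Theorem \ref{step}, which we have not seen elsewhere.

\section{Proof of Proposition \ref{existence}}
\label{proofsec}

We use the following operation.

\begin{definition}\label{lift}
Let $G$ be a cubic graph with edges $u_0v_0,\dots,u_{m-1}v_{m-1}$, and choose a prime $p>2^m$. The \emph{lift} $\wt G$ has vertex set $V(G)\times\Zp$ and the edges
\[
(u_j,\,i)\,(v_j,\,i+2^j)\qquad (0\leq j<m,\ i\in\Zp).
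\]
\end{definition}

The choices of the labelling and of $p$ will not matter. Let $\pi$ be the projection $(v,i)\mapsto v$, applied also to edges. For a subgraph $F$ of $G$, let $\wt F$ consist of all vertices and edges of $\wt G$ that $\pi$ maps into $F$.

The edges over an edge $uv$ form a perfect matching between $\{u\}\times\Zp$ and $\{v\}\times\Zp$. Hence $\pi$ maps the edges at $(v,i)$ bijectively to the edges at $v$, and $\wt G$ is a simple cubic graph. For the same reason, if $P$ is a path in $G$, then $\wt P$ consists of $p$ disjoint copies of $P$. Cycles behave differently.

\begin{lemma}\label{cycle}
If $C$ is a cycle of $G$, then $\wt C$ is a single cycle.
\end{lemma}

\begin{proof}
Fix $v\in V(C)$. The graph $\wt C$ is $2$-regular, and each of its components meets $\{v\}\times\Zp$. Going once around $C$ leads in $\wt C$ from $(v,i)$ to $(v,i+s)$, where $s$ is a signed sum of distinct numbers among $2^0,\dots,2^{m-1}$. The largest of these exceeds the sum of the others, so $0<|s|<2^m<p$. Thus $s$ generates $\Zp$, and $\wt C$ is connected.
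\end{proof}

\begin{thm}\label{step}
Let $k\geq 1$. If a cubic graph $G$ is cyclically $k$-edge-connected, then $\wt G$ is cyclically $(k+1)$-edge-connected.
\end{thm}

\begin{proof}
Let $n=|V(G)|$ and take two disjoint cycles of $G$. At least $k$ edges leave each of them, at most one at each vertex. Hence $n\geq 2k$, and so $p>k$. By Lemma \ref{cycle}, their preimages are two disjoint cycles of $\wt G$. Every vertex of $\wt G$ is joined to the first of these by a copy of a path of $G$, so $\wt G$ is connected.

Let $S$ be a set of at most $k$ edges of $\wt G$. The graph $G-\pi(S)$ has at least $3n/2-k\geq n$ edges, so it contains a cycle $Z$. By Lemma \ref{cycle}, $\wt Z$ is a cycle of $\wt G-S$. Suppose that a component $A$ of $\wt G-S$, other than the one containing $\wt Z$, also has a cycle. Put $X=\pi(V(A))$, and let $\partial X$ be the set of edges of $G$ with exactly one end in $X$. We claim that
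\begin{equation}\label{cut}
\partial X=\pi(S).
\end{equation}

The image of a cycle of $A$ has minimum degree at least $2$, so $G$ has a cycle $C$ with $V(C)\subseteq X$. Since $A$ is disjoint from $\wt Z$, the set $X$ is disjoint from $Z$. Thus $\partial X$ separates $C$ from $Z$, and $|\partial X|\geq k\geq|\pi(S)|$. Now let $uv\in\partial X$ with $u\in X$, and choose a vertex $(u,i)$ of $A$. The edge over $uv$ at $(u,i)$ leaves $A$, because $v\notin X$, and so it belongs to $S$. Hence $\partial X\subseteq\pi(S)$, and (\ref{cut}) follows.

By (\ref{cut}), no edge of $C$ lies in $\pi(S)$. So $\wt C$ is a cycle of $\wt G-S$, again by Lemma \ref{cycle}. It meets $A$, because $V(C)\subseteq X$, and therefore it lies in $A$. Finally, let $P$ be a path in $G$ from $C$ to $Z$. As $p>|S|$, one of the $p$ disjoint paths in $\wt P$ avoids $S$. This path joins $A$ to $\wt Z$ in $\wt G-S$, a contradiction.
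\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
Let $G_1$ be the graph of the $3$-dimensional cube, and let $G_{k+1}$ be a lift of $G_k$. The cube is connected and has two disjoint cycles, so it is cyclically $1$-edge-connected. By Theorem \ref{step} and induction, $G_k$ is a cyclically $k$-edge-connected cubic graph. Moreover, the cube is bipartite and has $8$ vertices. Lifting multiplies the order by an integer, and a proper $2$-coloring pulls back along $\pi$. Hence $G_k$ is bipartite and its order is divisible by $4$.
\end{proof}

By Corollary \ref{parity}, $G_k$ has no Hist. This answers Question \ref{question}.

\medskip
\noindent
\textbf{Remark:}
For a given $k$, the graphs $G_k,G_{k+1},\dots$ provide infinitely many examples. All of them are Hamiltonian, since the cube is Hamiltonian and Lemma \ref{cycle} turns a Hamilton cycle of $G$ into one of $\wt G$. The construction is not economical: the order of $G_k$ grows like a tower of exponentials.

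\end{document}
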